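\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\def\RR{{\mathbb{R}}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{Sharp monotonicity thresholds for symmetric vortices of
two-component Ginzburg--Landau systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the symmetric vortices $\psi_\pm=f_\pm(r)e^{in_\pm\theta}$ of two
Ginzburg--Landau equations in $\RR^2$ with repulsive coupling. For equal degrees
and every admissible coupling, we prove that a profile is monotone if and only if
the ratio of its limit at infinity to that of the other profile does not exceed a
threshold, and we determine exactly when this threshold is zero and when it is
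infinite. For arbitrary nonzero degrees we find the optimal range of couplings in
which a profile is monotone whatever the self-interaction of its component. As a
consequence, the monotonicity conjecture of Alama and Gao is false, and the
couplings which give monotone profiles need not form an interval. The proofs rest
on a comparison with scalar vortices of non-integer degree and on a transversality
property of the linearized system.
\end{abstract}

\section{Introduction}

This paper concerns the shape of the vortex solutions
$\Psi=(\psi_+,\psi_-):\RR^2\to\mathbb C^2$ of the system
\begin{equation}\label{eqns}
-\Delta\psi_\pm+\left[A_\pm(|\psi_\pm|^2-t_\pm^2)+B(|\psi_\mp|^2-t_\mp^2)\right]\psi_\pm=0,
\end{equation}
which describes vortex cores in mixtures of two Bose--Einstein condensates. The
coefficients are always subject to
\begin{equation*}
A_+,A_->0,\qquad B^2<A_+A_-,\qquad t_+,t_->0. \tag{H}
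\end{equation*}
A symmetric vortex of degree $[n_+,n_-]$ is a solution
$\psi_\pm=f_\pm(r)e^{in_\pm\theta}$. We take $n_\pm\ge1$, so that the profiles solve
\begin{equation}\label{radeq}
\left.
\begin{gathered}
-f_\pm''-\frac1r f_\pm'+\frac{n_\pm^2}{r^2}f_\pm
+\left[A_\pm(f_\pm^2-t_\pm^2)+B(f_\mp^2-t_\mp^2)\right]f_\pm=0,\\
f_\pm\ge0,\qquad f_\pm(0)=0,\qquad f_\pm(\infty)=t_\pm .
\end{gathered}
\right\}
\end{equation}

Alama and Gao \cite[Proposition 1.1, Theorem 3.2]{AG1} showed that \eqref{radeq}
has exactly one solution, that it is positive for $r>0$ and vanishes to order
$n_\pm$ at the origin, and that
\begin{equation}\label{tail}
f_\pm=t_\pm+\frac{a_\pm}{r^2}+O(r^{-4})\quad\text{as }r\to\infty,\qquad
a_\pm=\frac{Bn_\mp^2-A_\mp n_\pm^2}{2(A_+A_--B^2)t_\pm}.
\end{equation}
Their monotonicity theorem \cite[Theorem 1.2]{AG1} settles the case $B<0$, where
both profiles increase, and the case where one degree is zero. In the remaining
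case it states that both profiles increase for $0\le B\le B_0$, with an unspecified
$B_0>0$ which comes from compactness. On the evidence of \eqref{tail}, they
conjectured in \cite[Section 2]{AG2} that in degree $[1,1]$ both profiles increase
whenever
$$0<B<B_*:=\min\{A_+,A_-\}.$$

It turns out that monotonicity is not decided at infinity. For real $\nu>0$, let
$F_\nu$ be the positive solution of
\begin{equation}\label{GL}
-F''-\frac1rF'+\frac{\nu^2}{r^2}F+(F^2-1)F=0,\qquad F(0)=0,\quad F(\infty)=1,
\end{equation}
and define
$$K(\nu):=\sup_{r>0}\ r^3F_\nu(r)F_\nu'(r).$$
The function under the supremum tends to $\nu^2$ at infinity, but we will see that
$K(\nu)>\nu^2$. Our main result covers all positive couplings when the degrees are
equal. We state our theorems for $f_-$; exchanging the indices gives the
statements for $f_+$.

\begin{theorem}\label{equal}
Let $n_+=n_-=n\ge1$, and fix $A_\pm>0$ and $0<B<\sqrt{A_+A_-}$. There is
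$T\in[0,\infty]$ such that
$$f_-\text{ is monotone}\quad\Longleftrightarrow\quad t_-/t_+\le T,$$
and $f_-'>0$ on $(0,\infty)$ if and only if $t_-/t_+<T$. Moreover:
\begin{enumerate}[{\bf (i)}]
\item $T=0$ if and only if $B\ge A_+$.
\item $T=\infty$ if and only if either $B\ge A_-$, or $B<A_-$ and
\begin{equation}\label{criterion}
A_-B\;K\!\left(n\sqrt{1-B/A_-}\right)\le n^2(A_+A_--B^2).
\end{equation}
\item If $B<B_*$, then $T^2>(A_+-B)/(A_--B)$.
\end{enumerate}
In particular, at least one of $f_+,f_-$ is strictly increasing.
\end{theorem}

For general degrees we obtain the best range of couplings which does not depend
on $A_-$.

\begin{theorem}\label{general}
Let $n_\pm\ge1$ and assume {\rm(H)}.
\begin{enumerate}[{\bf (i)}]
\item If $0\le B\le A_+n_-^2/K(n_+)$, then $f_-'>0$ on $(0,\infty)$.
\item If $A_+$, $t_\pm$ and $B>A_+n_-^2/K(n_+)$ are fixed, then $f_-$ is
non-monotone for all sufficiently large $A_-$.
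\item If $B\ge A_+n_-^2/n_+^2$, then $\sup f_->t_-$, and the same is true for all
nearby values of the coefficients.
\end{enumerate}
\end{theorem}

Thus in the theorem of Alama and Gao one may take, for all $t_\pm$,
$$B_0=\min\left\{\frac{A_+n_-^2}{K(n_+)},\ \frac{A_-n_+^2}{K(n_-)}\right\}.$$
In degree $[1,1]$ this is $B_*/K(1)$, and by (ii) the factor $1/K(1)$ cannot be
increased. We prove that $1<K(1)<2$, so the $[1,1]$ vortex has increasing profiles
whenever $B\le B_*/2$. The conjecture itself fails for every choice of $A_\pm$,
and it cannot be repaired by changing the value of $B_*$ into an exact threshold
for $B$.

\begin{cor}\label{conj}
Let $n_+=n_-\ge1$.
\begin{enumerate}[{\bf (i)}]
\item If $A_+\ne A_-$, then for any $t_\pm$ one profile is non-monotone for all
$B<B_*$ close enough to $B_*$.
\item If $A_+=A_-$ and $B<B_*$ is close enough to $B_*$, then $f_-$ is
non-monotone for all large $t_-/t_+$.
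\item For some $A_\pm,t_\pm$, the set of $B\in(0,B_*)$ for which both profiles are
monotone is not an interval.
\end{enumerate}
\end{cor}

We do not give a formula for $T$ when $0<T<\infty$, and for unequal degrees we do
not determine the whole set of coefficients for which a profile is monotone.

The proofs analyze the coefficients at which monotonicity is about to be lost, that
is, at which $f_-'\ge0$ has a zero. Section~\ref{s:cont} sets up the continuation
argument. In Section~\ref{s:comp} we compare $f_+f_-^{-B/A_-}$ with the scalar
vortex of degree $n\sqrt{1-B/A_-}$, which explains \eqref{criterion}. In
Section~\ref{s:trans} we show that at such a zero $f_-'$ decreases strictly with
$t_-/t_+$. The theorems are deduced in Section~\ref{s:mono}.

\medskip

The scalar profiles \eqref{GL} were studied in \cite{HH,CEQ} for integer degrees;
real degrees are covered by \cite{INSZ}. Their logarithmic derivative $rF'/F$, on
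which our calculations are modeled, is a familiar tool (see for example
\cite{INSZ,IN}). The system with $A_+=A_-$ and $t_+=t_-$ was treated by Alama,
Bronsard and Mironescu \cite{ABM1,ABM2}; there the profiles of equal degree are
rescaled scalar vortices. For general coefficients, monotonicity enters the
stability analysis of \cite{AG2} and the nondegeneracy theorem of Duan and Yang
\cite{DY} for $B<0$. We know of no earlier improvement of
\cite[Theorem 1.2]{AG1} for $B>0$.

\subsection*{Two-component Bose--Einstein condensates}

For a mixture with atomic masses $m_1,m_2$ and chemical potentials $\mu_1,\mu_2$,
the reduction to \eqref{eqns} in \cite[Section 1]{AG1} gives
$$\frac{A_+t_+^2+Bt_-^2}{A_-t_-^2+Bt_+^2}=\frac{m_1\mu_1}{m_2\mu_2}.$$
By Theorem~\ref{equal}, in a symmetric vortex with equal degrees the species with
the smaller value of $m_i\mu_i$ always has increasing density.

\section{Asymptotics and continuation}\label{s:cont}

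From now on $B>0$, except at the starting point of a continuation. We write
$n=n_+$, $m=n_-$ and
$$\alpha=\frac B{A_-},\quad \beta=\frac B{A_+},\quad \delta=1-\alpha\beta>0,\quad
\tau=\frac{\sqrt{A_-}\,t_-}{\sqrt{A_+}\,t_+},\quad
\mu_+=1+\alpha\tau^2,\quad \mu_-=\beta+\tau^2 .$$
Define $f,g$ by $f_+(r)=t_+f(\sqrt{A_+}\,t_+r)$ and
$f_-(r)=\tau^{-1}t_-\,g(\sqrt{A_+}\,t_+r)$, so that $f(\infty)=1$ and
$g(\infty)=\tau$. We regard all functions as functions of either $r$ or $s=\ln r$,
and a dot denotes $d/ds$. In terms of
$$p=\dot f/f,\qquad q=\dot g/g,$$
the system \eqref{radeq} reads
\begin{equation}\label{pq}
\left.
\begin{aligned}
\dot p+p^2&=n^2+r^2(f^2+\alpha g^2-\mu_+),\\
\dot q+q^2&=m^2+r^2(\beta f^2+g^2-\mu_-).
\end{aligned}
\right\}
\end{equation}
Expanding at the origin shows that $\dot p,\dot q<0$ for small $r$.

We will often use the standard fact that a \emph{cooperative} system
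$\dot y\ge M(s)y$, in which $M$ is continuous with nonnegative off-diagonal
entries, preserves nonnegativity of the vector $y$ as $s$ increases.

\begin{lemma}\label{smooth}
The profiles depend smoothly on the coefficients satisfying {\rm(H)}, in
$L^\infty$ and in $C^k_{loc}$, and the derivatives of $\ln f_\pm$ with respect to
the coefficients are bounded in $r$. Locally uniformly in the coefficients,
$(p,q)\to(n,m)$ as $r\to0$, and
\begin{equation}\label{limits}
r^2f^2p\to\frac{n^2-\alpha m^2}{\delta},\qquad
r^2g^2q\to\frac{m^2-\beta n^2}{\delta}\qquad\text{as }r\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Near a given solution $f^0_\pm$ with limits $t^0_\pm$, write
$f_\pm=(t_\pm/t_\pm^0)f_\pm^0+w_\pm$ with $w_\pm e^{in_\pm\theta}\in H^2(\RR^2)$.
By \eqref{tail}, the left side of \eqref{radeq} is a smooth $L^2$-valued function
of $w_\pm$ and the coefficients. Its linearization in $w_\pm$ is a relatively
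compact perturbation of the invertible operator
$$-\Delta+r^{-2}\operatorname{diag}(n_+^2,n_-^2)+M_\infty,\qquad
M_\infty=2\begin{pmatrix}A_+t_+^2&Bt_+t_-\\ Bt_+t_-&A_-t_-^2\end{pmatrix}>0 .$$
It is injective, since its quadratic form is positive by \cite[Lemma 4.1]{AG1}. The
implicit function theorem gives a smooth family of solutions, uniformly close to
$f^0_\pm$. They are positive outside a small disk, hence also for small $r>0$ by
the maximum principle, so they are the solutions of \eqref{radeq}. By elliptic
regularity, $r^{-n_\pm}f_\pm$ is smooth and positive up to $r=0$, jointly in $r$
and the coefficients. This proves everything except \eqref{limits}.

The vector $U=(f_+',f_-')$ satisfies
$-\Delta U+M(r)U=2r^{-3}(n_+^2f_+,n_-^2f_-)$, where $M(r)\to M_\infty$ and $U\to0$
at infinity, locally uniformly in the coefficients. Hence
$-\Delta|U|+c|U|\le Cr^{-3}$ for large $r$, and the maximum principle gives
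$|U|\le C'r^{-3}$. Every limit of translates of $r^3U$ is then a bounded solution
on $\RR$ of $-V''+M_\infty V=2(n_+^2t_+,n_-^2t_-)$. The only such solution is
constant, and its value gives \eqref{limits}.
\end{proof}

We call $s_0$ a \emph{touching point} if $q\ge0$ on $\RR$ and $q(s_0)=0$.
Differentiating \eqref{pq} gives
$\ddot q+2q\dot q=2(\dot q+q^2-m^2)+2r^2(\beta f^2p+g^2q)$. Since
$\dot q(s_0)=0\le\ddot q(s_0)$,
\begin{equation}\label{touch}
\beta r^2f^2p\ge m^2\quad\text{at a touching point.}
\end{equation}
By Lemma~\ref{smooth}, the condition $q\ge0$ on $\RR$ is closed in the coefficients,
and the condition $q>0$ on $\RR$ is open where $\beta n^2<m^2$. When $B=0$ the
profile $g$ is a rescaling of $F_m$, so $q>0$. This gives the following principle.
\begin{itemize}
\item[(C)] Along a path of coefficients which starts at $B=0$, satisfies
$\beta n^2<m^2$, and produces no touching point, we have $q>0$.
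\end{itemize}

\begin{lemma}\label{order}
Let $n=m$, $\beta<1$ and $q\ge0$. If $\mu_->\mu_+$, then $p\ge q$. If there is a
touching point, then $\mu_->\mu_+$ and $\alpha<1$.
\end{lemma}

\begin{proof}
By uniqueness,
\begin{equation}\label{prop}
(f,g)=(1,\tau)\,F_n(\sqrt{\mu_+}\,r)\qquad\text{when }\mu_+=\mu_-,
\end{equation}
and then there is no touching point. Otherwise let $\sigma$ be the sign of
$\mu_--\mu_+$ and let $d=p-q$. From \eqref{pq},
$$(fgd)^{\cdot}=r^2fg^3\,\Omega,\qquad
\Omega=(1-\beta)\frac{f^2}{g^2}-(1-\alpha)+\frac{\mu_--\mu_+}{g^2}.$$
For small $r$ we have $\sigma\Omega>0$, hence $\sigma d>0$. Suppose that $(s',s'')$
is a maximal interval on which $\sigma d<0$. Then $s'$ is finite,
$\sigma\Omega(s')\le0$, and $\sigma\Omega$ decreases strictly on the interval. So
$\sigma fgd$ decreases strictly from $0$, although it tends to $0$ at
$s''\le\infty$. Therefore $\sigma d\ge0$ everywhere. At a touching point $d>0$ by
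\eqref{touch}, so $0<\mu_--\mu_+=(1-\alpha)\tau^2-(1-\beta)$.
\end{proof}

\section{Comparison with scalar vortices}\label{s:comp}

For every $\nu>0$, problem \eqref{GL} has a unique nonnegative solution $F=F_\nu$.
It satisfies $F'>0$, and $rF'/F\to\nu$ as $r\to0$ (see \cite{HH,INSZ}). Put
$$P=\dot F/F,\qquad X=r^2F^2,\qquad \Xi=XP=r^3FF',$$
so that $\dot P+P^2=\nu^2+X-r^2$. As in the proof of \eqref{limits},
$\Xi\to\nu^2$ at infinity. Hence $r^2(1-F^2)\to\nu^2$ and $P,\dot P\to0$.

\begin{lemma}\label{scalar}
\begin{enumerate}[{\bf (i)}]
\item $\dot P<0$ and $K(\nu)>\nu^2$.
\item Let $r_*$ be the unique radius at which $X=2P^2$. Then $\dot\Xi\ge0$ and
$\Xi<\nu^2$ on $(0,r_*]$.
\item $K(\nu)/\nu^2\to\infty$ as $\nu\to0$.
\item $K(1)<2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=F^2(1+P)$, $\chi=-\dot P$ and $j=\dot P+2P(1+P)$. Then $\dot G=F^2j$,
$\dot\Xi=r^2\dot G$, and
\begin{equation}\label{G}
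\tfrac12(\ddot P+2P\dot P)=r^2(G-1)=\Xi-\nu^2+P^2-\chi .
\end{equation}
At a local minimum of $G$ we have $j=0$ and $0\le\dot j=2r^2(G-1)-4P(1+P)^2$, so
$G>1$. As $G(\infty)=1$, it follows that $G>1$ wherever $\dot G<0$. Next,
$F^2\dot P$ vanishes at both ends and has derivative $2X(G-1)$, while $G(0)=0$.
So $G>1$ somewhere. If $r_1$ is the first radius with $G=1$, we conclude that
$\dot G\ge0$ on $(0,r_1]$ and $G\ge1$ on $[r_1,\infty)$.

Thus $F^2\dot P$ decreases strictly on $(0,r_1)$ and is then nondecreasing with
limit $0$. Since $P$ is not eventually constant, $\dot P<0$. By \eqref{G},
$P^2-\chi$ is nondecreasing and nonconstant on $[r_1,\infty)$, with limit $0$. So it
is negative at $r_1$, and $\Xi(r_1)>\nu^2$. This proves (i).

Let $r_2<r_1$ be the first radius with $\Xi=\nu^2$. For (ii) it suffices to show
that $2P^2<X$ at $r_2$. Since $\dot X=2X(1+P)$, $P$ decreases, and
$(F^2X)^\cdot<4XG$, we have everywhere
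$$F^2\chi=\int_{-\infty}^s2X(1-G)\,ds<\frac X{1+P}-\frac{F^2X}2,
\qquad\text{that is,}\qquad (1+P)\Big(\chi+\frac X2\Big)<r^2 .$$
At $r_2$, \eqref{G} gives $\chi>P^2$ and $r^2=X(1+P)+\chi-P^2$. Hence
$P^2(1+P)<P\chi+P^2<\frac12X(1+P)$, as required.

For (iii), suppose $K=K(\nu)\le\frac12$. Integrating $\Xi\le K$ gives
$1-F^2\le K/r^2$. So $P\le2K$ at $r=1$, and $\dot P\ge-\min\{r^2,K\}$. Integrating
over $s<0$ we get $\nu\le\frac K2(5+\ln\frac1K)\le CK^{2/3}$, which implies (iii).

For (iv), let $\nu=1$ and use $P\in(0,1)$ as the independent variable. With primes
denoting $d/dP$,
$$\chi\chi'+2(1-P)\chi=2(\Xi+P^2-1),\qquad (\ln\Xi)'=\frac1P-\frac{2(1+P)}\chi .$$
The functions
$$\bar\Xi=2(1-P^2)^2,\qquad \bar\chi=\frac{2P(1+P)(1-P^2)}{1+3P^2}$$
satisfy the second equation, and direct expansion gives
$$2(\bar\Xi+P^2-1)-\bar\chi\bar\chi'-2(1-P)\bar\chi
=\frac{2(1-P^2)(1-P)}{(1+3P^2)^3}\,R,$$
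where
\begin{align*}
R&=1-3P-2P^2-4P^3+25P^4+33P^5+24P^6+54P^7\\
&=(1-3P)^2(1+3P+6P^2+5P^3+2P^4)+P^2(1-P^2)+6P^6+54P^7>0 .
\end{align*}
Suppose $\Xi>\bar\Xi$ somewhere. As $\Xi/\bar\Xi\to\frac12$ when $P\to0$, there is
$P_0$ at which $\Xi/\bar\Xi>1$ and $(\Xi/\bar\Xi)'>0$. The latter means that
$e:=\chi^2-\bar\chi^2>0$. For $P\ge P_0$, as long as $e>0$, the ratio $\Xi/\bar\Xi$
increases and $e'\ge-4(1-P)e/\bar\chi\ge-Ce$. So $e$ is bounded below by a positive
constant on $[P_0,1)$. This is absurd, since $\chi\to0$ as $P\to1$. Hence
$\Xi\le\bar\Xi<2$, and the supremum of $\Xi$ is attained by (i).
\end{proof}

The next lemma is the main estimate of the paper.

\begin{lemma}\label{comp}
Assume $q\ge0$. Let either $\kappa=0$, or else $\kappa=\alpha<1$, $n=m$ and
$p\ge q$. Put
$$\nu=\sqrt{n^2-\kappa m^2},\qquad z=p-\kappa q,\qquad x=(1-\kappa\beta)r^2f^2 .$$
Then $xz<K(\nu)$ everywhere. In the second case, if $xz\ge\nu^2$ at some $s_0$,
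then $2z^2<x$ on $[s_0,\infty)$.
\end{lemma}

\begin{proof}
Let $\zeta=xz$, $\rho=x/r^2$ and $W=1-\kappa\beta+(\alpha-\kappa)(\tau^2-g^2)$.
Then $W$ is nonincreasing, $W(\infty)=\rho(\infty)$, and \eqref{pq} gives
\begin{equation}\label{z}
\dot z+p^2-\kappa q^2=\nu^2+r^2(\rho-W).
\end{equation}
Since $X$ increases from $0$ to $\infty$, we may write $\Xi=\hat\Xi(X)$. Let
$x_*=X(r_*)$.

Consider a radius $r_0$ at which $\zeta\ge\hat\Xi(x)$. Choose $\lambda>0$ so that
$F(r):=\sqrt\lambda\,F_\nu(\sqrt\lambda\,r)$ satisfies $F(r_0)^2=\rho(r_0)$, and let
$P,X,\Xi$ now refer to this $F$. The function $\hat\Xi$ is unchanged, and $x=X$,
$z\ge P$ at $r_0$. The function
$$H(x,\zeta)=2\zeta+\zeta^2/x+x(\nu^2+x-\lambda r^2)$$
is convex on $\{x>0\}$. We have $\dot X=2X+2\Xi$ and $\dot\Xi=H(X,\Xi)$, while by
\eqref{z}
\begin{equation}\label{xzeta}
\dot x=2x+2\zeta+2\kappa qx,\qquad
\dot\zeta=H(x,\zeta)+r^2x(\lambda-W)+\kappa(1-\kappa)q^2x .
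\end{equation}

{\bf Step 1:} $W(r_0)<\lambda$. Suppose not, and let
$h=\sqrt\rho\,(g(r_0)/g)^\kappa$. Then $\dot h/h=z$, and $h^2\ge\rho$ on $(0,r_0]$.
Since $p^2-\kappa q^2-z^2=\kappa q\,(2p-(1+\kappa)q)\ge0$, equation \eqref{z} gives
$\dot z+z^2\le\nu^2+r^2(h^2-\lambda)$ on $(0,r_0]$. The inequality is strict for
small $r$, because there $W>W(r_0)$ if $\kappa=0$, and $h^2>\rho$ if $\kappa>0$.
The functions $w=hF(z-P)$ and $l=\ln(F/h)$ therefore satisfy
$$-\dot w\ge r^2hF(F^2-h^2)=c(s)\,l,\qquad -\dot l=\frac w{hF},$$
with $c>0$. This system is cooperative for decreasing $s$, and $w\ge0=l$ at $r_0$.
So $w,l\ge0$ on $(0,r_0]$, and $\dot w<0$ for small $r$. This contradicts
$w\to0$ as $r\to0$.

{\bf Step 2:} $x(r_0)<x_*$. Suppose not. Then $\omega:=\sqrt{X/2}\ge P$ on
$[r_0,\infty)$, where also $W<\lambda$ by Step 1. Let $U=(x-X)/r^2$ and
$Z=(\zeta-\Xi)/r^2$. At $(X,\Xi)$ the gradient of $H$ is $(X+\dot P,\,2+2P)$, so
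convexity and \eqref{xzeta} yield
$$\dot U\ge2Z,\qquad \dot Z\ge2PZ+(X+\dot P)U .$$
For $Y=Z+(\omega-P)U$ we obtain the cooperative system
$$\dot U\ge2Y-2(\omega-P)U,\qquad \dot Y\ge2\omega Y+(\dot\omega+2P\omega)U .$$
As $U=0\le Y$ at $r_0$, we get $U=\rho-F^2\ge0$ on $[r_0,\infty)$. Then
$\rho(\infty)\ge\lambda>W(r_0)\ge\rho(\infty)$, a contradiction.

{\bf Step 3:} Conclusion. Step 2 says that $\zeta<\hat\Xi(x)$ wherever $x\ge x_*$.
At any point with $x<x_*$ and $\zeta\ge\hat\Xi(x_*)$ we have
$\zeta\ge\hat\Xi(x)$, by Lemma~\ref{scalar}(ii). Taking this point as $r_0$, Step 1
and \eqref{xzeta} give $\dot\zeta>H(X,\Xi)=\dot\Xi\ge0$ there. The inequality
$\zeta\ge\hat\Xi(x_*)$ would thus persist until $x$ reaches $x_*$, contrary to
Step 2. Hence $\zeta<\hat\Xi(x_*)<\nu^2$ wherever $x<x_*$, and $\zeta<K(\nu)$
everywhere.

In the second case $x$ increases and $z\ge0$. If $\zeta(s_0)\ge\nu^2$, then
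$x\ge x_*$ on $[s_0,\infty)$, and there $0\le z<\hat\Xi(x)/x\le\sqrt{x/2}$.
\end{proof}

Sharpness will come from the limit $\tau\to\infty$.

\begin{lemma}\label{limit}
Fix $\beta>0$. Let $\tau_k\to\infty$ and $\alpha_k\to\alpha\ge0$, with
$\delta=1-\alpha\beta>0$ and $\nu^2:=n^2-\alpha m^2>0$. If the corresponding
profiles $f_k,g_k$ are all nondecreasing, then $\beta K(\nu)\le\delta m^2$.
\end{lemma}

\begin{proof}
Lemma~\ref{comp} with $\kappa=0$, applied to each component, gives
$0\le r^3f_kf_k'\le K(n)$ and $0\le r^3g_kg_k'\le K(m)$. Along a subsequence,
therefore, $f_k\to f$, $g_k^2-\tau_k^2\to y$ and $q_k\to0$ locally uniformly in
$(0,\infty)$. Here $0\le f\le1$, $f(\infty)=1$, and $y$ is nondecreasing. Passing to
the limit in the second equation of \eqref{pq}, in the sense of distributions, we
find $y=-m^2/r^2-\beta(f^2-1)$. The equation for $f_k$ then gives
$$\Delta f=\big(\nu^2r^{-2}+\delta(f^2-1)\big)f .$$
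A bounded solution of this equation vanishes at the origin, so
$f(r)=F_\nu(\sqrt\delta\,r)$. Finally, $y'\ge0$ means $\beta r^3ff'\le m^2$, and
$\sup r^3ff'=K(\nu)/\delta$.
\end{proof}

\section{Transversality}\label{s:trans}

In this section $n=m$, $\beta<1$, and $s_0$ is a touching point. By
Lemma~\ref{order}, $\alpha<1$ and $d:=p-q\ge0$. So Lemma~\ref{comp} applies with
$\kappa=\alpha$ and $\nu=n\sqrt{1-\alpha}$. By \eqref{touch}, at $s_0$ we have
$xz\ge\delta n^2/\beta>\nu^2$. Since $d\le z$, it follows that
\begin{equation}\label{conseq}
\beta K(\nu)>\delta n^2,\qquad\text{and}\qquad
d<\omega:=\sqrt{\delta/2}\;rf\quad\text{on }[s_0,\infty).
\end{equation}
To the left of $s_0$ we will use a different bound.

\begin{lemma}\label{left}
The function $\Lambda=f^2\max\{\dot p,\ \dot p-\alpha\dot q\}$ satisfies
$\Lambda(s)\le2\delta\int_s^{s_0}r^2f^2\,ds$ for all $s\le s_0$.
\end{lemma}

\begin{proof}
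Differentiating \eqref{pq} gives $(f^2\dot p)^\cdot=2r^2f^2\Sigma_1$ and
$(g^2\dot q)^\cdot=2r^2g^2\Sigma_2$, where
$$\Sigma_1=f^2(1+p)+\alpha g^2(1+q)-\mu_+,\qquad
\Sigma_2=\beta f^2(1+p)+g^2(1+q)-\mu_- .$$
Since $p,q\ge0$,
\begin{equation}\label{Sigma}
\begin{gathered}
\dot\Sigma_1\ge f^2\dot p+\alpha g^2\dot q,\qquad
\dot\Sigma_2\ge\beta f^2\dot p+g^2\dot q,\\
\Sigma_1-\alpha\Sigma_2=\delta\big(f^2(1+p)-1\big)\ge-\delta .
\end{gathered}
\end{equation}
At $s_0$ we have $q=\dot q=0$, $\Sigma_2\ge0$ and $g\le\tau$. Hence $f^2(1+p)\ge1$
and $\Sigma_1\ge0$ there. The system for
$(f^2\dot p,g^2\dot q,\Sigma_1,\Sigma_2)$ is cooperative. If $\dot p(s_0)>0$, then
$f^2\dot p$ would be positive and nondecreasing on $[s_0,\infty)$, whereas
$p\to0$. So $\Lambda(s_0)\le0$.

As $\Lambda$ is locally Lipschitz, it remains to show that
$\dot\Lambda\ge-2\delta r^2f^2$ almost everywhere on $\{\Lambda>0\}$. Almost
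everywhere on $\{\dot q\le0\}$,
$$\dot\Lambda=2r^2f^2(\Sigma_1-\alpha\Sigma_2)-2\alpha f^2d\,\dot q\ge-2\delta r^2f^2 .$$
The rest of $\{\Lambda>0\}$ is the open set $\{\dot p>0,\ \dot q>0\}$, on which
$\dot\Lambda=2r^2f^2\Sigma_1$. Each of its components has a finite left endpoint,
because $\dot p,\dot q<0$ for small $r$. At that endpoint $\Sigma_1\ge0$ or
$\Sigma_2\ge0$, so $\Sigma_1\ge-\delta$ by \eqref{Sigma}. Since $\Sigma_1$ increases
on the component, the claim follows.
\end{proof}

\begin{prop}\label{trans}
With $\alpha,\beta$ held fixed, $\partial_\tau q(s_0)<0$.
\end{prop}

\begin{proof}
We represent $\partial_\tau q(s_0)$ by means of a discontinuous solution of
\begin{equation}\label{lin}
\ddot u+2p\dot u=2r^2(f^2u-\alpha g^2v),\qquad
\ddot v+2q\dot v=2r^2(g^2v-\beta f^2u).
\end{equation}

{\bf Step 1:} Sign properties of \eqref{lin}. The solutions which are smooth at
$r=0$ form a two-dimensional space; we call them \emph{regular}. As $r\to\infty$,
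the system tends to $u''=2(u-\alpha\tau^2v)$, $v''=2(\tau^2v-\beta u)$, whose matrix
has positive eigenvalues. So the exponentially \emph{decaying} solutions also form
a two-dimensional space. Put
$$S=v-\beta f^2g^{-2}u,\qquad Y=\dot u+2\omega u,\qquad
E=\beta f^2u\dot u+\alpha g^2v\dot v .$$
From \eqref{lin} we compute
\begin{gather}
\dot E=\beta f^2(\dot u^2+4\omega^2u^2)+\alpha g^2\dot v^2+2\alpha r^2g^4S^2,\label{E}\\
(g^2\dot v)^\cdot=2r^2g^4S,\qquad
\dot S=\dot v-\beta f^2g^{-2}(\dot u+2du),\nonumber\\
\ddot u=-2p\dot u+4\omega^2u-2\alpha r^2g^2S,\nonumber\\
\dot Y=2(\omega-p)Y+(2\dot\omega+4p\omega)u-2\alpha r^2g^2S .\nonumber
\end{gather}
We claim the following.
\begin{enumerate}[(a)]
\item The inequalities $u\ge0$, $\dot u\ge0$, $\dot v\le0$, $S\le0$ are together
preserved as $s$ increases.
\item On $[s_0,\infty)$, the inequalities $u\ge0$, $Y\le0$, $\dot v\ge0$, $S\le0$
are together preserved as $s$ decreases.
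\item A regular solution with $u(s)\ge0$, $\dot v(s)\ge0$ has $u,v\ge0$ on
$(-\infty,s]$. A decaying solution with $u(s)\ge0$, $\dot v(s)\le0$ has $u,v\ge0$ on
$[s,\infty)$.
\item A nonzero regular solution has $E>0$. A nonzero decaying solution has $E<0$,
and $uY<0$ at every zero of $\dot v$.
\end{enumerate}
The systems in (a) and (b) are cooperative in the stated directions. For (a) this
uses $d\ge0$. For (b) it uses $\dot u+2du=Y-2(\omega-d)u$ and \eqref{conseq}. For
(c) we argue as in \cite[Lemma 3.1]{AG1}. Multiply the equations \eqref{lin} by
$\beta f^2u^-$ and $\alpha g^2v^-$, where $u^-=\min\{u,0\}$ and $v^-=\min\{v,0\}$,
add, and integrate by parts. The boundary terms and the mixed terms have a
favorable sign. So the integral of the positive definite form \eqref{E}, evaluated
on $(u^-,v^-)$, is nonpositive, and $u^-=v^-=0$. The signs of $E$ in (d) follow from
\eqref{E}. At a zero $s$ of $\dot v$, since $f^2\omega$ increases strictly, a nonzero
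decaying solution satisfies
$$-f^2u\dot u\ge\int_s^\infty f^2(\dot u^2+4\omega^2u^2)\,ds
\ge-\int_s^\infty2f^2\omega\,(u^2)^\cdot\,ds>2f^2\omega u^2 ,$$
which is $uY<0$.

{\bf Step 2:} The representation formula. By (d), the regular and the decaying
solutions form complementary subspaces. Hence there is a pair $(u,v)$ which is a
regular solution for $s<s_0$ and a decaying solution for $s>s_0$, such that
$u,\dot u,\dot v$ are continuous at $s_0$ and $v(s_0+)-v(s_0-)=1$. From now on
$(u,v)$ is this pair, and $\dot v$ is its pointwise derivative. The jump of $E$ at
$s_0$ equals $\alpha g^2\dot v(s_0)$ and is negative by (d). Thus
\begin{equation}\label{v0}
\dot v(s_0)<0 ,
\end{equation}
and in particular neither piece is zero.

Suppose that $(\phi,\gamma)$ solves, for some constants $a,b$,
$$\ddot\phi+2p\dot\phi=2r^2(f^2\phi+\alpha g^2\gamma-a),\qquad
\ddot\gamma+2q\dot\gamma=2r^2(\beta f^2\phi+g^2\gamma-b).$$
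Then
$\Pi:=\beta f^2(\phi\dot u-\dot\phi u)-\alpha g^2(\gamma\dot v-\dot\gamma v)+\alpha b\dot v$
has the jump $\alpha g^2\dot\gamma(s_0)$ at $s_0$, and elsewhere
\begin{equation}\label{Pi}
\dot\Pi=2\beta(a-\alpha b)r^2f^2u-2\alpha b\,q\dot v .
\end{equation}
Differentiating \eqref{pq} in $\tau$ and in $s$ provides two such pairs:
$(\partial_\tau\ln f,\partial_\tau\ln g)$ with $(a,b)=(\alpha\tau,\tau)$, and
$(1+p,1+q)$ with $(a,b)=(\mu_+,\mu_-)$. Both are bounded, so in both cases $\Pi\to0$
as $s\to\pm\infty$. Integrating \eqref{Pi}, and using $\dot q(s_0)=0$ and
$\mu_+-\alpha\mu_-=\delta$, we get
$$g^2\,\partial_\tau q(s_0)=2\tau I,\qquad \alpha\mu_-I=\beta\delta J,
\qquad\text{where}\quad I=\int_\RR q\dot v\,ds,\quad J=\int_\RR r^2f^2u\,ds .$$
We assume that $I\ge0$, hence $J\ge0$, and derive a contradiction.

{\bf Step 3:} $\dot v<0$ on $[s_0,\infty)$. First, $\dot v$ has no zero $s>s_0$ with
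$u(s)>0$. At such a zero, (c) gives $u,v\ge0$ on $[s,\infty)$. If $S(s)>0$, then $v$
increases just after $s$. Since $v$ decays, $\dot v$ has a next zero, at which
$S\le0$ and, by (d), $u>0$. So we may assume $S(s)\le0$. Then (d) and (b) give
$\dot v(s_0)\ge0$, contrary to \eqref{v0}.

Now suppose that $\dot v$ has a first zero $s>s_0$. There $S\ge0$, and $u<0<Y$ by
the above and (d). We apply (b) and (c) to $-(u,v)$. They give $u\le0$ on $[s_0,s]$
and on $[s,\infty)$, and then, by \eqref{v0}, on $(-\infty,s_0]$. Thus $J<0$, which
was excluded.

{\bf Step 4:} The last zero of $\dot v$. Since $I\ge0$ and $q>0$ near infinity,
Step 3 shows that $\dot v>0$ somewhere in $(-\infty,s_0)$. Let $s_1<s_0$ be the last
zero of $\dot v$. There $S\le0$, and $u\dot u>0$ by (d).

Suppose $u(s_1)<0$. Then $u,v\le0$ on $(-\infty,s_1]$ by (c). At a point of this
interval where $g^2\dot v$ attains its positive maximum we have $S=0$, and $E>0$
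forces $u<0$, $\dot u<0$. Then (a), applied to $-(u,v)$, contradicts \eqref{v0}.

So $u,\dot u>0$ at $s_1$, and by (c) also $0\le g^2v\le\beta f^2u$ there. By (a),
$u\ge u(s_1)$ on $[s_1,s_0]$. By (c), $u\ge0$ on $[s_0,\infty)$.

{\bf Step 5:} The contradiction. Take $(\phi,\gamma)=(1+p,1+q)$, for which $\Pi$ is
continuous. Since $\dot v<0$ on $(s_1,\infty)$, integrating \eqref{Pi} gives
$$-\Pi(s_1)>2\beta\delta\,u(s_1)\int_{s_1}^{s_0}r^2f^2\,ds .$$
On the other hand, by Step 4 we have at $s_1$
$$-\Pi=\beta f^2\big(\dot p\,u-(1+p)\dot u\big)-\alpha g^2\dot q\,v\le\beta u\Lambda .$$
These two inequalities contradict Lemma~\ref{left}.
\end{proof}

\section{Monotonicity}\label{s:mono}

\begin{proof}[Proof of Theorem~\ref{general}]
(i) Let $\beta K(n)\le m^2$. Then $\beta n^2<m^2$ by Lemma~\ref{scalar}(i). At a
touching point, \eqref{touch} and Lemma~\ref{comp} with $\kappa=0$ would give
$m^2<\beta K(n)$. So (C) applies as the coupling increases from $0$ to $B$.

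(ii) As $A_-\to\infty$ we have $\alpha\to0$ and $\tau\to\infty$, with $\beta$ fixed.
By (i) with the indices exchanged, $f$ is increasing for large $A_-$. If $g$ were
monotone along a sequence $A_-\to\infty$, Lemma~\ref{limit} would give
$\beta K(n)\le m^2$.

(iii) Let $\beta n^2\ge m^2$, so that $\alpha m^2<n^2$, and suppose that $g\le\tau$.
By \eqref{pq},
$$\dot q+q^2-\beta(\dot p+p^2)=m^2-\beta n^2+\delta r^2(g^2-\tau^2)\le0 .$$
Integration over $[s,\infty)$ gives
$\beta p-q\le\beta\int_s^\infty p^2\,ds=O(r^{-4})$. But $r^2(\beta p-q)$ has a
positive limit by \eqref{limits}. Hence $\sup g>\tau$, and this condition is open by
Lemma~\ref{smooth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equal}]
With $A_\pm$ and $B$ fixed, $\tau$ is a constant multiple of $t_-/t_+$. If
$\beta\ge1$, Theorem~\ref{general}(iii) gives the result with $T=0$. In this case
$\alpha<1$, and \eqref{criterion} fails. Indeed, \eqref{criterion} reads
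\begin{equation}\label{crit2}
\beta K(\nu)\le\delta n^2,\qquad \nu=n\sqrt{1-\alpha},
\end{equation}
and since $K(\nu)>\nu^2$ it implies $\beta<1$.

If $\alpha\ge1$, then $\beta<1$. Decrease $\tau$ until $\tau^2\le1-\beta$, and then
decrease $B$ to $0$. Along this path $\mu_-\le\mu_+$, so there is no touching point
by Lemma~\ref{order}. By (C), the result holds with $T=\infty$.

Now let $\alpha,\beta<1$, and let $\mathcal M$ be the set of $\tau>0$ for which
$q\ge0$. It is closed in $(0,\infty)$. By \eqref{prop}, $q>0$ at
$\tau_0=\sqrt{(1-\beta)/(1-\alpha)}$. Let $\tau\in\mathcal M$. If there is no
touching point, then $q>0$ for all nearby values of $\tau$. Otherwise the touching
points form a compact set, near which $\partial_\tau q<0$ by
Proposition~\ref{trans}. In view of Lemma~\ref{smooth}, $q>0$ on $\RR$ for slightly
smaller values of $\tau$, while slightly larger values are not in $\mathcal M$.

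Thus the closed set $\mathcal M$ contains a left neighborhood of each of its points.
Hence $\mathcal M=\{\tau>0:\tau\le\tau_c\}$ for some $\tau_c\in(\tau_0,\infty]$, and
touching points occur exactly at $\tau=\tau_c$. This gives the threshold
$T=\tau_c\sqrt{A_+/A_-}$, together with (i) and (iii).

If $\tau_c<\infty$, then \eqref{conseq} at $\tau=\tau_c$ shows that \eqref{crit2}
fails. If $\tau_c=\infty$, then $p\ge q\ge0$ for all $\tau>\tau_0$ by
Lemma~\ref{order}, and Lemma~\ref{limit} yields \eqref{crit2}. This proves (ii).

Finally, $f_-$ increases strictly if $B\ge A_-$, or if $B<B_*$ and
$(A_--B)t_-^2\le(A_+-B)t_+^2$. In all other cases one of these conditions holds
with the indices exchanged.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{conj}]
(i) If, say, $A_+<A_-$, then $B=B_*=A_+$ satisfies (H), and
Theorem~\ref{general}(iii) applies.

(ii) Here $\alpha=\beta$, and \eqref{crit2} becomes $K(\nu)/\nu^2\le1+1/\beta$ with
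$\nu=n\sqrt{1-\beta}$. By Lemma~\ref{scalar}(iii) this fails for $\beta$ near $1$,
so that $T<\infty$.

(iii) By (ii), choose $A_\pm=1$, $B_1\in(0,1)$ and $t_->t_+$ for which $f_-$ is not
monotone. This remains true when $A_+$ is made slightly larger than $1$. For $A_+$
close enough to $1$,
$$B_2:=\frac{t_-^2-A_+t_+^2}{t_-^2-t_+^2}\in(B_1,1)=(B_1,B_*).$$
At $B=B_2$ we have $\mu_+=\mu_-$, so both profiles increase by \eqref{prop}. They
also increase for small $B>0$, but not at $B=B_1$.
\end{proof}

\end{document}
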